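# Quadratic estimates on cylinders by averaging over the base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brocchi and Rosén proved quadratic estimates at all scales for perturbed Dirac operators on cylinders $\mathbb R^k\times N$, where $N$ is a closed manifold and the norm carries a Muckenhoupt $A_2$ weight. We give a short proof of their theorem. A Poincaré inequality at unit scale removes the base $N$, after which only Euclidean harmonic analysis is needed. A change of principal part reduces the weighted Carleson estimate to a single stopping time for Lebesgue measure. No earlier Kato estimate or $Tb$ theorem is assumed.

## 1. Introduction

Kato's square root problem asks whether
$$
\|\sqrt{-\operatorname{div}A\nabla}\,f\|_{L^2(\mathbb R^d)}\eqsim\|\nabla f\|_{L^2(\mathbb R^d)}
$$
for all bounded, measurable and accretive matrices $A$. It was solved in [AHLMT]. In the first order approach of [AKM, AAM], the solution follows from the quadratic estimate
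$$
\int_0^\infty\big\|tDB(I+(tDB)^2)^{-1}u\big\|^2\,\frac{dt}{t}\lesssim\|u\|^2, \tag{1.1}
$$
where $D$ is a Dirac operator and $B$ an accretive multiplier. For $A_2$ weights on $\mathbb R^d$, the square root estimate is due to Cruz-Uribe and Rios [CR], and (1.1) to Auscher, Rosén and Rule [ARR]. Auscher, Morris and Rosén [AMR] transferred an inhomogeneous version to manifolds.

Brocchi and Rosén [BR, Theorem 3.1] proved (1.1) for the homogeneous operator $D$ on a cylinder $\mathcal C=\mathbb R^k\times N$ with an $A_2$ weight. From it they deduce the homogeneous Kato estimate on $\mathcal C$, and quadratic estimates on locally cylindrical manifolds. Their proof imports the small scales from [AMR], which rests on [ARR]. At large scales it uses weighted bounds for Riesz and Beurling transforms on $\mathcal C$, obtained from heat kernel estimates, the Bochner identity and Calderón–Zygmund theory on spaces of homogeneous type. It concludes by adapting the double stopping time argument of [Ros].

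We prove the same theorem, Theorem 3.1 below, without these tools. Apart from the self-adjointness of $D$, we quote only the five classical Euclidean facts listed in §2.2. The simplification comes from three observations.

- **The base matters only at unit scale.** A section in the range of $D$ differs from its mollified average over $N$ by $Dv$, with $v$ bounded in norm. At a large scale $t$ this error decays like a power of $t$. The average is a function on $\mathbb R^k$, and we decompose it by ordinary convolutions.
- **The scalar component can be tested on $1/w$ instead of $1$.** In [ARR, BR] the scalar part of a section is averaged with the weight and the vector part without it. A second stopping time then keeps the two measures nearly proportional. With $1/w$ as the model function, all averages are Lebesgue averages and form one martingale.
- **The weight can be frozen by sorting the cubes.** Among cubes on which the average of $w$ has a given dyadic size, the unweighted stopping time argument applies. The different sizes sum geometrically.

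The large scale argument allows $N$ to be a point, so by dilation it also proves (1.1) on weighted Euclidean space. The small scales on $\mathcal C$ then follow in a chart.

Several ingredients are borrowed. The scheme of principal part, test functions and stopping time is that of [AHLMT, AKM, AAM]. Lemmas 2.3(ii) and 3.5 are variants of [ARR, Lemmas 3.13 and 3.16]. Decomposing only the domain of the principal part into sectors is the idea of [Ros, Proposition 4.2], also used in [BR]. Sorting cubes by averages of a weight is familiar from weighted theory, see for example [LPR], and (3.9) is close to a lemma of Beznosova [Bez]. The localisation follows [AKM, §7] and [AMR, §3], with the weight extended by reflection as in [BR, Proposition 2.3].

*Structure of the paper.* Section 2 fixes the setting and gives the estimates that do not involve $B$. Section 3 states and proves the theorem. The appendix proves two elementary lemmas on weights.

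## 2. Preliminaries

### 2.1. Space and setup

Let $k\ge1$. As in [BR], $N$ is a closed, connected, smooth Riemannian manifold of dimension $n$, but we also allow $N$ to be a point. Put $\mathcal C=\mathbb R^k\times N$ and $d=k+n$. We normalise the Riemannian measure $dy$ on $N$ to have mass one and write $d\mu=dx\,dy$. A ball of radius $r$ in $\mathcal C$ has measure comparable to $r^k\min(r,1)^n$.

Let $w\in A_2(\mathcal C)$. This means that the product of the $\mu$-averages of $w$ and $w^{-1}$ over any ball is at most a finite constant $[w]_{A_2}$. Let $\mathcal H$ be the space of $L^2(w\,d\mu)$ sections $u=(u_0,u_{\mathcal C})=(u_0,u_{\mathbb R},u_N)$ of the complexified bundle $\mathbb C\oplus T\mathcal C$. Unmarked norms of functions and sections on $\mathcal C$ are $L^2(w\,d\mu)$ norms. The operator
$$
D=\begin{bmatrix}0&-w^{-1}\operatorname{div}w\\ \nabla&0\end{bmatrix},
$$
called $D^0$ in [BR], has its maximal distributional domain and is self-adjoint in $\mathcal H$ [AMR, Lemma 2.3]. Multiplication by a bounded Lipschitz function $\chi$ preserves $\operatorname{dom}D$, and
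$$
|[D,\chi]v|\le|\nabla\chi|\,|v|\quad\text{pointwise}. \tag{2.1}
$$
The coefficient $B$ is a bounded measurable endomorphism of $\mathbb C\oplus T\mathcal C$ with $\operatorname{Re}(B\xi,\xi)\ge\kappa_B|\xi|^2$ pointwise, for some $\kappa_B>0$. Implicit constants depend only on $k$, $N$, $[w]_{A_2}$, $\kappa_B$ and $\|B\|_\infty$.

Functions on $\mathbb R^k$ are also viewed as functions on $\mathcal C$. Thus $1_Qu$, for a cube $Q\subset\mathbb R^k$, is the restriction of $u$ to $Q\times N$. We write $\ell(Q)$ for the side length and $\langle f\rangle_Q$ for the Lebesgue average. For $t\in2^{\mathbb N}=\{1,2,4,\dots\}$, let $\mathcal D_t$ be the family of dyadic cubes in $\mathbb R^k$ of side $t$, and let $\mathcal D=\bigcup_t\mathcal D_t$. In particular, $\mathcal D$ contains no cubes of side less than one.

### 2.2. Muckenhoupt weights

Let $\omega\in A_2(\mathbb R^m)$, let $M$ be the Hardy–Littlewood maximal operator over cubes, and write $\psi_s=s^{-m}\psi(\cdot/s)$. We use the following facts, whose constants depend on $\omega$ only through $[\omega]_{A_2}$.

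- **(F1)** The measure $\omega\,dx$ is doubling. There is $\theta\in(0,\frac12]$ such that $\omega(E)\lesssim(|E|/|Q|)^{2\theta}\omega(Q)$ for all measurable subsets $E$ of a cube $Q$ [Gra, Chapter 7].
- **(F2)** $M$ is bounded on $L^2(\omega)$ [Gra, Chapter 7].
- **(F3)** If $\psi$ is smooth, is supported in the unit ball and has integral zero, then $\int_0^\infty\|\psi_s*f\|_{L^2(\omega)}^2\,ds/s\lesssim_\psi\|f\|^2_{L^2(\omega)}$ [Wil, Ler].
- **(F4)** If $a_Q\ge0$ and $\sum_{R\subset Q}a_R\le C|Q|$ for all dyadic cubes $Q$, then $\sum_Qa_Q\langle|f|\rangle_Q^2\lesssim C\|f\|^2_{L^2(dx)}$ [Ste, Chapter II].
- **(F5)** If $Q\subset Q'$ are cubes and $f\in W^{1,1}(Q')$, then $|f-\langle f\rangle_Q|\lesssim\frac{|Q'|}{|Q|}\,\ell(Q')\,M(1_{Q'}|\nabla f|)$ almost everywhere on $Q'$. This is [GT, Lemma 7.16], with the Riesz potential bounded by the maximal function.

We derive two kinds of Euclidean weights from $w$. The first are the marginals
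$$
w_0(x)=\int_Nw(x,y)^{-1}\,dy,\qquad w_1(x)=\int_Nw(x,y)\,dy.
$$
For the second, fix finitely many smooth parametrisations of $N$, each defined near $[0,3]^n$, such that the images $U_i$ of $(0,3)^n$ cover $N$. Let $\pi_i:\mathbb R^n\to N$ agree with the $i$th parametrisation on $[0,3]^n$ and be even and $6$-periodic in each variable. Put $\tilde w_i(x,z)=w(x,\pi_i(z))$.

**Lemma 2.1.** *We have $w_0,w_1\in A_2(\mathbb R^k)$ and $\tilde w_i\in A_2(\mathbb R^d)$, with constants $\lesssim[w]_{A_2}$.*

The proof is in the appendix. We fix $\theta$ so that (F1) holds for $w_0$ and $w_1$, and put $\alpha=\theta/2$.

If $\ell(Q)\ge1$, then $Q\times N$ lies in a ball of comparable measure. The Cauchy–Schwarz inequality and the $A_2$ condition therefore give
$$
1\le\langle w_0\rangle_Q\langle w_1\rangle_Q\lesssim1. \tag{2.2}
$$
The *level* of $Q\in\mathcal D$ is the integer $j=j(Q)$ with $4^j\le\langle w_1\rangle_Q<4^{j+1}$. By (2.2), $\langle w_0\rangle_Q\eqsim4^{-j}$. We define the matrix
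$$
\Lambda_Q=\operatorname{diag}(2^{-j},2^jI_k)\quad\text{on }\mathbb C\oplus\mathbb C^k,
$$
which depends only on the level of $Q$.

### 2.3. Estimates for unperturbed operators

We pass between sections $u$ on $\mathcal C$ and functions $h=(h_0,h_1):\mathbb R^k\to\mathbb C\oplus\mathbb C^k$ by means of
$$
Jh=(w^{-1}h_0,\,h_1,\,0),\qquad \Pi u=\int_N(wu_0,\,u_{\mathbb R})\,dy,\qquad E_Qu=\langle\Pi u\rangle_Q.
$$
Then $\Pi J=I$, and
$$
\|h\|_W^2:=\|Jh\|^2=\|h_0\|^2_{L^2(w_0)}+\|h_1\|^2_{L^2(w_1)}.
$$
In particular, for $Q\in\mathcal D$ and a constant $\xi\in\mathbb C^{1+k}$,
$$
\|1_QJ\xi\|\eqsim|Q|^{1/2}|\Lambda_Q\xi|. \tag{2.3}
$$
For a function $f$ and a vector field $F$ on $\mathbb R^k$, direct computation gives
$$
D(f,-w^{-1}F,0)=J(\operatorname{div}F,\nabla f),\qquad\|(f,-w^{-1}F,0)\|=\|(F,f)\|_W, \tag{2.4}
$$
where $\|(F,f)\|_W^2$ stands for $\|F\|^2_{L^2(w_0)}+\|f\|^2_{L^2(w_1)}$.

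Fix a real, even, smooth function $\phi$ on $\mathbb R^k$, supported in the unit ball and of integral one. For a function $g$ on $\mathcal C$, put $Kg=\phi*\int_Ng\,dy$.

**Lemma 2.2 (Poincaré inequality at unit scale).** *The operator $K$ is bounded on $L^2(\mathcal C,w)$ and on $L^2(\mathcal C,w^{-1})$. Moreover, $\|g-Kg\|\lesssim\|\nabla g\|$ for all $g\in\operatorname{dom}\nabla$.*

This too is proved in the appendix.

**Lemma 2.3 (Averages).** *Let $Q\in\mathcal D$.*

*(i) For $u\in\mathcal H$ and measurable $E\subset Q$,*
$$
\int_E|\Lambda_Q\Pi u|\,dx\lesssim\Big(\frac{|E|}{|Q|}\Big)^{\theta}|Q|^{1/2}\|1_Qu\|.
$$

*(ii) For $v\in\operatorname{dom}D$ and $0<s\le\ell(Q)$,*
$$
|Q|^{1/2}|\Lambda_QE_Q(sDv)|\lesssim\Big(\frac{s}{\ell(Q)}\Big)^{\alpha}\big(\|1_Qv\|+\|1_QsDv\|\big).
$$

*Proof.* By Cauchy–Schwarz, the integral in (i) is at most $\big(2^{-j}w_1(E)^{1/2}+2^jw_0(E)^{1/2}\big)\|1_Qu\|$, where $j=j(Q)$. Now apply (F1).

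For (ii), put $\ell=\ell(Q)$, $\tau=(s/\ell)^{1/2}$ and $\chi(x)=\min\{1,\operatorname{dist}(x,Q^c)/(\tau\ell)\}$. Since $\chi v$ has compact support, $\int\Pi D(\chi v)\,dx=0$. Hence
$$
\int_Q\Pi(sDv)\,dx=\int_Q(1-\chi)\Pi(sDv)\,dx-s\int_Q\Pi([D,\chi]v)\,dx.
$$
The first integrand on the right vanishes outside a subset of $Q$ of measure at most $2k\tau|Q|$. Also $s|\nabla\chi|\le\tau$. By (i) and (2.1), the left side of (ii) is $\lesssim\tau^\theta\|1_QsDv\|+\tau\|1_Qv\|$. ∎

The next decomposition takes the place of the singular integral estimates in [BR].

**Proposition 2.4.** *Every $u\in\operatorname{im}D$ can be written as*
$$
u=Dv'+\int_0^\infty Jh^s\,\frac{ds}s,\qquad Jh^s=sDv^s,
$$
*where $v',v^s\in\operatorname{dom}D$, the functions $h^s$ on $\mathbb R^k$ are smooth, and*
$$
\|v'\|^2+\|Dv'\|^2+\int_0^\infty\big(\|v^s\|+\|h^s\|_W+s\|\nabla h^s\|_W\big)^2\,\frac{ds}s\lesssim\|u\|^2.
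$$

*Proof.* Write $u=(f,\nabla g)$ with $g\in\operatorname{dom}\nabla$, and put
$$
h=\phi*\Pi u=\big(K(wf),\,K\nabla_xg\big)=\big(K(wf),\,\nabla_xKg\big).
$$
Lemma 2.2 gives $\|h\|_W\lesssim\|u\|$. Since $K$ is symmetric with respect to $\mu$, its adjoint in $L^2(w)$ is $K^*=w^{-1}Kw$. Thus
$$
u-Jh=\big(f-K^*f,\ \nabla(g-Kg)\big).
$$
For $\zeta\in\operatorname{dom}\nabla$, Lemma 2.2 gives
$$
|(f-K^*f,\zeta)|=|(f,\zeta-K\zeta)|\lesssim\|f\|\,\|\nabla\zeta\|.
$$
By the Riesz representation theorem, $f-K^*f=\nabla^*F$ for a vector field $F$ with $\|F\|\lesssim\|f\|$. So $u-Jh=Dv'$ with $v'=(g-Kg,F)$, and $\|v'\|+\|Dv'\|\lesssim\|u\|$.

It remains to decompose $h$. Put $\Psi(x)=x\phi(x)$, $\psi=\operatorname{div}\Psi$ and $h^s=\psi_s*h$. Then $\psi_s=-s\partial_s\phi_s$, so
$$
\int_a^bh^s\,\frac{ds}s=\phi_a*h-\phi_b*h.
$$
This tends to $h$ in the norm $\|\cdot\|_W$ as $a\to0$ and $b\to\infty$, by (F2), dominated convergence and the density of compactly supported functions.

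We have $\psi_s=s\operatorname{div}\Psi_s$. Since $h_1$ is a gradient, it follows that
$$
h^s=s\Big(\operatorname{div}(\Psi_s*h_0),\ \nabla\sum_{i=1}^k\Psi^i_s*h_1^i\Big).
$$
By (2.4), $Jh^s=sDv^s$ with $\|v^s\|\lesssim\sum_i\|\Psi^i_s*h\|_W$. Finally, $s\nabla h^s=(\nabla\psi)_s*h$. The functions $\Psi$, $\psi$ and $\nabla\psi$ all have integral zero, so (F3) for $w_0$ and $w_1$ completes the proof. ∎

## 3. Global quadratic estimates on cylinders

### 3.1. Main theorem

Write $\Theta_t=tDB(I+(tDB)^2)^{-1}$.

**Theorem 3.1 (Brocchi–Rosén).** *Let $\mathcal C$, $w$, $D$ and $B$ be as in §2.1. Then*
$$
\int_0^\infty\|\Theta_tu\|^2\,\frac{dt}t\lesssim\|u\|^2\qquad\text{for all }u\in\mathcal H,
$$
*with a constant depending only on $k$, $N$, $[w]_{A_2}$, $\kappa_B$ and $\|B\|_\infty$.*

We first treat the large scales. The rest of the theorem is deduced from them in §3.4.

**Proposition 3.2.** *For all $u\in\mathcal H$ we have $\int_1^\infty\|\Theta_tu\|^2\,dt/t\lesssim\|u\|^2$.*

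We begin with the standard operator theory. The multiplier $B^{-1}$ is bounded and strictly accretive, and $itD$ is skew-adjoint for real $t$. Hence $I+itDB=(B^{-1}+itD)B$ has an inverse $R_t^B$, bounded uniformly in $t\in\mathbb R$. The operators
$$
P_t^B=(I+(tDB)^2)^{-1}=\tfrac12(R_t^B+R_{-t}^B),\qquad\Theta_t=\tfrac1{2i}(R_{-t}^B-R_t^B)
$$
are then uniformly bounded too. The identities $t\Theta_tDv=(I-P_t^B)B^{-1}v$ and $\Theta_tb=tP_t^BDBb$ give
$$
\|\Theta_tDv\|\lesssim t^{-1}\|v\|,\qquad\|\Theta_tb\|\lesssim t\|DBb\| \tag{3.1}
$$
for $v\in\operatorname{dom}D$ and $b\in\operatorname{dom}DB$.

Next, $\Theta_t=\big(\frac tsP_t^B+\frac st(I-P_t^B)\big)\Theta_s$, so $\|\Theta_tu\|\lesssim\|\Theta_su\|$ when $s\le t\le2s$. Also, given $u\in\mathcal H$, the Lax–Milgram lemma provides $u'\in\overline{\operatorname{im}D}$ with $\|u'\|\lesssim\|u\|$ and $B(u-u')\perp\operatorname{im}D$. Then $DB(u-u')=0$, so $\Theta_tu=\Theta_tu'$. By density, Proposition 3.2 is therefore reduced to
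$$
\sum_{t\in2^{\mathbb N}}\|\Theta_tu\|^2\lesssim\|u\|^2,\qquad u\in\operatorname{im}D. \tag{3.2}
$$

**Lemma 3.3 (Off-diagonal estimate).** *There is $c\eqsim1$ such that, for $Q\in\mathcal D_t$ and $\rho_Q(x)=\exp(-c\operatorname{dist}(x,Q)/t)$,*
$$
\|1_Q\Theta_tu\|\lesssim\|\rho_Qu\|,\qquad u\in\mathcal H.
$$

*Proof.* If $v=R_{\pm t}^Bu$, then $(I\pm itDB)\rho_Qv=\rho_Qu\pm it[D,\rho_Q]Bv$. Since $t|\nabla\rho_Q|\le c\rho_Q$, (2.1) gives $\|\rho_Qv\|\lesssim\|\rho_Qu\|+c\|\rho_Qv\|$. For small $c$ the last term can be absorbed. Finally, $1_Q\le\rho_Q$. ∎

### 3.2. Principal part approximation

By Lemma 3.3, $1_Q\Theta_t$ extends continuously to all sections $u$ with $\rho_Qu\in\mathcal H$. For $Q\in\mathcal D_t$ we may therefore define
$$
\gamma_Q:\mathbb C^{1+k}\to\mathcal H,\qquad\gamma_Q\xi=1_Q\Theta_tJ\xi.
$$
Indeed, the doubling of $w_0,w_1$ and (2.3) give
$$
\|\gamma_Q\xi\|\lesssim\|\rho_QJ\xi\|\lesssim|Q|^{1/2}|\Lambda_Q\xi|. \tag{3.3}
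$$
The error in the principal part approximation is
$$
T_tu=\Theta_tu-\sum_{Q\in\mathcal D_t}\gamma_QE_Qu.
$$
The terms of the sum have disjoint supports, so $T_t$ is bounded on $\mathcal H$ by (3.3) and Lemma 2.3(i).

**Proposition 3.4.** *For $u\in\operatorname{im}D$ we have $\sum_{t\in2^{\mathbb N}}\|T_tu\|^2\lesssim\|u\|^2$.*

*Proof.* We use two estimates. First, (3.1), (3.3) and Lemma 2.3(ii) give
$$
\|T_t(sDv)\|\lesssim(s/t)^\alpha\big(\|v\|+\|sDv\|\big),\qquad0<s\le t. \tag{3.4}
$$
Second, let $h$ be smooth on $\mathbb R^k$ with $\|h\|_W<\infty$. For $Q\in\mathcal D_t$, we have $1_QT_tJh=1_Q\Theta_tJ(h-\langle h\rangle_Q)$. By (F5), each component of $h$ satisfies
$$
|h_i(x)-\langle h_i\rangle_Q|\lesssim t\,\big(1+\operatorname{dist}(x,Q)/t\big)^{k+1}M(|\nabla h_i|)(x)
$$
for almost every $x\in\mathbb R^k$. The sum $\sum_{Q\in\mathcal D_t}\rho_Q(x)^2(1+\operatorname{dist}(x,Q)/t)^{2k+2}$ is uniformly bounded. Lemma 3.3 and (F2) therefore give
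$$
\|T_tJh\|^2\lesssim\sum_{Q\in\mathcal D_t}\|\rho_Q(h-\langle h\rangle_Q)\|_W^2\lesssim t^2\|\nabla h\|_W^2. \tag{3.5}
$$

Now decompose $u$ as in Proposition 2.4, and put $m(s)=\|v^s\|+\|h^s\|_W+s\|\nabla h^s\|_W$. Apply (3.4) with $s=1$ to $Dv'$. To $Jh^s=sDv^s$, apply (3.4) if $s\le t$ and (3.5) if $s>t$. This yields
$$
\|T_tu\|\lesssim t^{-\alpha}\|u\|+\int_0^\infty\min(s/t,t/s)^\alpha\,m(s)\,\frac{ds}s.
$$
Square, use Cauchy–Schwarz in the integral, and sum over $t\in2^{\mathbb N}$. The result is $\lesssim\|u\|^2+\int_0^\infty m(s)^2\,ds/s\lesssim\|u\|^2$. ∎

### 3.3. Carleson estimate

Let $a_Q$ be the largest eigenvalue of the matrix $(\gamma_Q\Lambda_Q^{-1})^*(\gamma_Q\Lambda_Q^{-1})$, and let $e_Q\in\mathbb C^{1+k}$ be a corresponding unit eigenvector. Then
$$
a_Q|(\Lambda_Q\xi,e_Q)|^2\le\|\gamma_Q\xi\|^2\le a_Q|\Lambda_Q\xi|^2,\qquad\xi\in\mathbb C^{1+k}. \tag{3.6}
$$
We shall show that $(a_Q)$ is a Carleson sequence for Lebesgue measure. All cubes in this subsection belong to $\mathcal D$.

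**Lemma 3.5 (Test functions).** *For each cube $Q$ and each unit vector $e\in\mathbb C^{1+k}$, there is $b\in\mathcal H$ such that*
$$
\|b\|^2\lesssim|Q|,\qquad|\Lambda_QE_Qb-e|\le\tfrac14,\qquad\sum_{R\subset Q}\|\gamma_RE_Rb\|^2\lesssim|Q|.
$$

*Proof.* Put $\xi=(\xi_0,\xi_1)=\Lambda_Q^{-1}e$. Choose a smooth vector field $p$ on $\mathbb R^k$, supported in $2Q$, with $|\nabla p|\lesssim1$ and with $p(x)=x-x_Q$ on $Q$, where $x_Q$ is the centre of $Q$. By (2.4), the section
$$
u=J\big(k^{-1}\xi_0\operatorname{div}p,\ \nabla(\xi_1\cdot p)\big)
$$
belongs to $\operatorname{im}D$. It equals $J\xi$ over $Q$, so $\Lambda_QE_Qu=e$. By doubling and (2.3), $\|u\|^2\lesssim|Q|$.

Let $s=\sigma\ell(Q)$ with $0<\sigma\le1$, and put $b=R_s^Bu$. Then $b-u=sD(-iBb)$, so $b\in\operatorname{im}D$. Uniformly in $\sigma$, we have $\|b\|+\|sDBb\|\lesssim|Q|^{1/2}$. Lemma 2.3(ii) gives $|\Lambda_QE_Qb-e|\lesssim\sigma^\alpha$, and we fix $\sigma\eqsim1$ so that this is at most $\frac14$.

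Summing over $t\in2^{\mathbb N}$ and using (3.1) and Proposition 3.4, we obtain
$$
\sum_{R\subset Q}\|\gamma_RE_Rb\|^2\le\sum_{t\le\ell(Q)}\|\Theta_tb-T_tb\|^2\lesssim\ell(Q)^2\|DBb\|^2+\|b\|^2\lesssim|Q|.\qquad∎
$$

**Proposition 3.6.** *For every cube $Q$ we have $\sum_{R\subset Q}a_R\lesssim|Q|$.*

*Proof.* By Lemma 2.3(i), all the test functions satisfy $\langle|\Lambda_Q\Pi b|\rangle_Q\le C_0$ with one constant $C_0\eqsim1$. Put $\delta=1/(4C_0)$.

*Step 1: one level and one direction.* Fix $j\in\mathbb Z$ and a unit vector $e\in\mathbb C^{1+k}$, and let
$$
\mathcal S=\{R:\ j(R)=j,\ |e_R-e|\le\delta\}.
$$
We claim that, uniformly in $j$ and $e$,
$$
\sum_{R\in\mathcal S,\ R\subset Q}a_R\lesssim|Q|\qquad\text{for every cube }Q. \tag{3.7}
$$

Suppose first that $Q\in\mathcal S$. Take $b$ from Lemma 3.5 for $Q$ and $e$, and define on $Q$
$$
\beta=\Lambda_Q\Pi b,\qquad\Phi=\operatorname{Re}(\beta,e)-\delta|\beta|-\tfrac14.
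$$
Then $\langle\Phi\rangle_Q\ge\frac34-\frac14-\frac14=\frac14$. Let $S_i$ be the maximal cubes in $Q$ with $\langle\Phi\rangle_{S_i}<0$. They are proper subcubes of $Q$. With $G=Q\setminus\bigcup_iS_i$, Lemma 2.3(i) gives
$$
\tfrac14|Q|\le\int_G\Phi\,dx\le\int_G|\beta|\,dx\lesssim(|G|/|Q|)^\theta|Q|.
$$
Hence $\sum_i|S_i|\le(1-\eta)|Q|$ for a constant $\eta\in(0,1)$ with $\eta\eqsim1$.

Let $R\in\mathcal S$ be a subcube of $Q$ contained in no $S_i$, so that $\langle\Phi\rangle_R\ge0$. Since $R$ and $Q$ have the same level, $\Lambda_RE_Rb=\langle\beta\rangle_R$. Therefore
$$
|(\Lambda_RE_Rb,e_R)|\ge\operatorname{Re}(\langle\beta\rangle_R,e)-\delta\langle|\beta|\rangle_R\ge\tfrac14.
$$
By (3.6), $a_R\le16\|\gamma_RE_Rb\|^2$. Lemma 3.5 now gives, with $C_1\eqsim1$,
$$
\sum_{R\in\mathcal S,\ R\subset Q}a_R\le C_1|Q|+\sum_i\ \sum_{R\in\mathcal S,\ R\subset S_i}a_R. \tag{3.8}
$$

We deduce (3.7), with constant $C_1/\eta$, by induction on $\ell(Q)\in2^{\mathbb N}$. If $Q\in\mathcal S$, the right side of (3.8) is at most $C_1|Q|+(C_1/\eta)(1-\eta)|Q|=(C_1/\eta)|Q|$. This includes unit cubes, which have no stopping cubes. If $Q\notin\mathcal S$, then either $\ell(Q)=1$ and the sum is empty, or we add the estimates for the children of $Q$.

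*Step 2: summing over directions and levels.* Fix $Q$, put $j_0=j(Q)$, and let $Q_i^j$ be the maximal cubes of level $j$ in $Q$. Cover the unit sphere of $\mathbb C^{1+k}$ by finitely many balls of radius $\delta$ centred on it. Applying (3.7) to each $Q_i^j$ gives
$$
\sum_{R\subset Q,\ j(R)=j}a_R\lesssim\sum_i|Q_i^j|.
$$
For fixed $j$ the cubes $Q_i^j$ are disjoint. Hence
$$
4^j\sum_i|Q_i^j|\le w_1(Q)\lesssim4^{j_0}|Q|,\qquad4^{-j}\sum_i|Q_i^j|\lesssim w_0(Q)\lesssim4^{-j_0}|Q|.
$$
Thus $\sum_i|Q_i^j|\lesssim4^{-|j-j_0|}|Q|$, and we sum over $j\in\mathbb Z$. ∎

*Proof of Proposition 3.2.* Let $u\in\operatorname{im}D$. Let $h$ be the function on $\mathbb R^k$ that equals $E_Qu$ on each $Q\in\mathcal D_1$. Then $E_Qu=\langle h\rangle_Q$ for all $Q\in\mathcal D$. By (2.3) and Lemma 2.3(i), $\|h\|_W\lesssim\|u\|$.

The $A_2$ condition and Jensen's inequality give $\langle w_i\rangle_Q^{1/2}\lesssim\langle w_i^{-1}\rangle_Q^{-1/2}\le\langle w_i^{1/2}\rangle_Q$ for $i=0,1$. Since $\langle|h_i|\rangle_Q\le Mh_i$ on $Q$, it follows that
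$$
|\Lambda_QE_Qu|\lesssim\langle H\rangle_Q,\qquad\text{where }H=w_0^{1/2}Mh_0+w_1^{1/2}Mh_1. \tag{3.9}
$$
By (3.6), Proposition 3.6, (F4) and (F2),
$$
\sum_{Q\in\mathcal D}\|\gamma_QE_Qu\|^2\lesssim\sum_{Q\in\mathcal D}a_Q\langle H\rangle_Q^2\lesssim\|H\|^2_{L^2(dx)}\lesssim\|u\|^2.
$$
Together with Proposition 3.4, this proves (3.2). ∎

### 3.4. Small scales

*Proof of Theorem 3.1.* Suppose first that $N$ is a point. Apply Proposition 3.2 to $w(\varepsilon\,\cdot)$ and $B(\varepsilon\,\cdot)$, which have the same constants as $w$ and $B$. Undoing the dilation gives $\int_\varepsilon^\infty\|\Theta_tu\|^2\,dt/t\lesssim\|u\|^2$, uniformly in $\varepsilon>0$. Letting $\varepsilon\to0$ proves the theorem on Euclidean space of any dimension.

For general $N$, it remains to bound the integral over $0<t<1$. By a finite partition of unity on $N$, we may assume that $u$ is supported in $\mathbb R^k\times L$, where $L$ is a compact subset of one chart $U=U_i$. Identify $\mathbb R^k\times U$ with $\Omega=\mathbb R^k\times(0,3)^n$. On $\Omega$ we have $w=\tilde w_i$ and $d\mu=\varrho\,dx\,dz$, with $\varrho\eqsim1$ smooth. Let $\tilde D$ be the operator of §2.1 on $\mathbb R^d$ for the weight $\tilde w_i$.

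Let $\partial_1,\dots,\partial_d$ be the coordinate vector fields. Over $\Omega$, define
$$
Xv=\big(\varrho v_0,\ (v_{\mathcal C},\partial_1),\dots,(v_{\mathcal C},\partial_d)\big),\qquad X^*(f,F)=\Big(f,\ \varrho^{-1}\sum_jF^j\partial_j\Big).
$$
These multipliers are bounded and boundedly invertible, and they are adjoint with respect to $w\,d\mu$ and $\tilde w_i\,dx\,dz$. The formula $\operatorname{div}(\varrho^{-1}\sum_jF^j\partial_j)=\varrho^{-1}\sum_j\partial_jF^j$ shows that $XDX^*=\tilde D$ on $\Omega$.

Put $\tilde B=(X^*)^{-1}BX^{-1}$ on $\Omega$ and $\tilde B=I$ elsewhere. Then $\tilde B$ is bounded and pointwise accretive, with controlled constants, and
$$
DB\,X^{-1}=X^{-1}\tilde D\tilde B\qquad\text{on }\Omega. \tag{3.10}
$$
Let $\tilde R_t$ and $\tilde\Theta_t$ be the operators associated with $\tilde D\tilde B$. Extend $\tilde u=Xu$ by zero to $\mathbb R^d$, and fix $\chi\in C_c^\infty(U)$ equal to $1$ on $L$. The section $X^{-1}\chi\tilde R_t\tilde u$, extended by zero to $\mathcal C$, lies in $\operatorname{dom}DB$. By (3.10),
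$$
(I+itDB)\,X^{-1}\chi\tilde R_t\tilde u=u+itX^{-1}[\tilde D,\chi]\tilde B\tilde R_t\tilde u.
$$
Applying $R_t^B$ and using (2.1), we obtain $\|R_t^Bu-X^{-1}\chi\tilde R_t\tilde u\|\lesssim|t|\,\|u\|$ for all real $t$. Consequently
$$
\|\Theta_tu\|\lesssim\|\tilde\Theta_t\tilde u\|_{L^2(\tilde w_i)}+t\|u\|,\qquad t>0.
$$
By Lemma 2.1, the Euclidean case applies to $\tilde\Theta_t$. Squaring and integrating over $(0,1)$ against $dt/t$ completes the proof. ∎

## Appendix A. Weights and the Poincaré estimate

*Proof of Lemma 2.1.* Let $Q\subset\mathbb R^k$ be a cube of side $r>0$. For $y\in N$, put $\Sigma_y=Q\times B_N(y,r)$. This set lies in a ball of comparable measure, so $w(\Sigma_y)\,w^{-1}(\Sigma_y)\lesssim[w]_{A_2}\mu(\Sigma_y)^2$. For a function $f\ge0$ on $Q$, Cauchy–Schwarz then gives
$$
\langle f\rangle_Q^2\,w(\Sigma_y)\lesssim[w]_{A_2}\int_{\Sigma_y}f^2w\,d\mu.
$$
Integrate over $y\in N$. All balls of radius $r$ in $N$ have comparable measure, so Fubini's theorem yields
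$$
\langle f\rangle_Q^2\,w_1(Q)\lesssim[w]_{A_2}\int_Qf^2w_1\,dx.
$$
Taking $f=(w_1+\varepsilon)^{-1}$ and letting $\varepsilon\to0$ gives the $A_2$ condition for $w_1$. The same argument applied to $w^{-1}$ treats $w_0$.

Now let $Q\subset\mathbb R^d$ be a cube of side $r$. The map $(x,z)\mapsto(x,\pi_i(z))$ sends $Q$ into a ball $\Sigma$ of radius $\eqsim r$. Its Jacobian is $\eqsim1$, and its multiplicity on $Q$ is $\lesssim(1+r)^n$. Hence
$$
\int_Q\tilde w_i^{\pm1}\,dx\,dz\lesssim(1+r)^n\int_\Sigma w^{\pm1}\,d\mu.
$$
Since $(1+r)^n\mu(\Sigma)\eqsim|Q|$, the $A_2$ condition for $\tilde w_i$ follows. ∎

*Proof of Lemma 2.2.* Let $Q\in\mathcal D_1$ and $\Omega=3Q\times N$. Cauchy–Schwarz and (2.2) give
$$
w(\Omega)^{1/2}\int_\Omega|f|\,d\mu\lesssim\|1_\Omega f\|. \tag{A.1}
$$
Over $Q$ we have $|Kf|\lesssim\int_\Omega|f|\,d\mu$, and so
$$
\|1_QKf\|\lesssim\|1_\Omega f\|. \tag{A.2}
$$
Squaring and summing over $Q$ shows that $K$ is bounded on $L^2(w)$. The same applies to $w^{-1}$.

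In coordinates, $\Omega_i=3Q\times U_i$ is a cube of side $3$. By (F5), and (F2) for $\tilde w_i$, there are constants $c_i$ with $\|1_{\Omega_i}(g-c_i)\|\lesssim\|1_\Omega\nabla g\|$. If $U_i$ meets $U_j$, then $\mu(\Omega_i\cap\Omega_j)\eqsim1$, so
$$
|c_i-c_j|\lesssim\int_{\Omega_i}|g-c_i|\,d\mu+\int_{\Omega_j}|g-c_j|\,d\mu.
$$
By (A.1), $w(\Omega)^{1/2}|c_i-c_j|\lesssim\|1_\Omega\nabla g\|$. Since $N$ is connected, any two charts are joined by a chain of overlapping ones. Therefore $\|1_\Omega(g-c_1)\|\lesssim\|1_\Omega\nabla g\|$.

As $K$ preserves constants, (A.2) applied to $g-c_1$ gives $\|1_Q(g-Kg)\|\lesssim\|1_\Omega\nabla g\|$. Square and sum over $Q\in\mathcal D_1$. ∎

## References

**[AAM]** P. Auscher, A. Axelsson and A. McIntosh, *On a quadratic estimate related to the Kato conjecture and boundary value problems*, Contemp. Math. 505 (2010), 105–129.

**[AHLMT]** P. Auscher, S. Hofmann, M. Lacey, A. McIntosh and Ph. Tchamitchian, *The solution of the Kato square root problem for second order elliptic operators on $\mathbb R^n$*, Ann. of Math. 156 (2002), 633–654.

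**[AKM]** A. Axelsson, S. Keith and A. McIntosh, *Quadratic estimates and functional calculi of perturbed Dirac operators*, Invent. Math. 163 (2006), 455–497.

**[AMR]** P. Auscher, A. J. Morris and A. Rosén, *Quadratic estimates for degenerate elliptic systems on manifolds with lower Ricci curvature bounds and boundary value problems*, arXiv:2209.11529.

**[ARR]** P. Auscher, A. Rosén and D. Rule, *Boundary value problems for degenerate elliptic equations and systems*, Ann. Sci. Éc. Norm. Supér. 48 (2015), 951–1000.

**[Bez]** O. Beznosova, *Linear bound for the dyadic paraproduct on weighted Lebesgue space $L_2(w)$*, J. Funct. Anal. 255 (2008), 994–1007.

**[BR]** G. Brocchi and A. Rosén, *Global quadratic estimates for degenerate elliptic operators on cylinders*, arXiv:2607.14902.

**[CR]** D. Cruz-Uribe and C. Rios, *The Kato problem for operators with weighted ellipticity*, Trans. Amer. Math. Soc. 367 (2015), 4727–4756.

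**[Gra]** L. Grafakos, *Classical Fourier Analysis*, 3rd ed., Springer, 2014.

**[GT]** D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

**[Ler]** A. K. Lerner, *Sharp weighted norm inequalities for Littlewood–Paley operators and singular integrals*, Adv. Math. 226 (2011), 3912–3926.

**[LPR]** M. Lacey, S. Petermichl and M. C. Reguera, *Sharp $A_2$ inequality for Haar shift operators*, Math. Ann. 348 (2010), 127–141.

**[Ros]** A. Rosén, *A local $Tb$ theorem for matrix weighted paraproducts*, arXiv:1411.3376.

**[Ste]** E. M. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton University Press, 1993.

**[Wil]** M. Wilson, *The intrinsic square function*, Rev. Mat. Iberoam. 23 (2007), 771–791.
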